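\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfe}{\mathbf e}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Theta graphs, cubes and degenerations of linear series]{Theta graphs, cubes and degenerations of linear series to general stable curves}
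\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Limit linear series on a general curve of compact type satisfy the Brill--Noether theorem. We prove that this does not extend to general stable curves of arbitrary topological type. This is so even when a limit linear series is required to record all twists of the line bundle, all gluing data, and a configuration of lattices realizing its linear algebra.

In every rank $r\geq 2$ the expected dimension is exceeded by at least $\binom r2$, after a base change, along every smoothing of every totally degenerate curve whose dual graph is not a cactus. In every rank $r\geq2$ there are general stable curves carrying refined limit linear series with negative Brill--Noether number, for instance a limit $\g^2_7$ in genus $8$. Finally, no fixed amount of infinitesimal information repairs the theory: for $r\geq 5$ and every $N$, such series exist on the $N$-th infinitesimal neighborhood of a general stable curve of suitable type in a general regular smoothing.
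\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper takes up the problem behind the series \cite{AE1,AE2,AE3}. There, Amini and Esteves assemble all the stable limits of a line bundle into the quotient of a toric arrangement, as the first step toward a theory of limit linear series on arbitrary stable curves. Our purpose is to decide whether the data such a theory records can characterize the limits of linear series, at least for general curves. We first recall the problem and the objects involved, and then state our three results.

\subsection{Limits of linear series}
We work over $\C$. A general smooth curve of genus $g$ has a $\g^r_d$ exactly when the Brill--Noether number
\[
\rho=\rho(g,r,d):=g-(r+1)(g-d+r)
\]
is nonnegative, and then these linear series form a variety of dimension $\rho$; see \cite{GH}. Question~1.1 of \cite{AE2} asks for all their limits as the curve approaches a given stable curve.

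The model for an answer is the theory of Eisenbud and Harris \cite{EH} for curves of compact type. They write down the evident conditions satisfied by a limit, and call the solutions limit linear series. On special curves there are solutions which are not limits. On a general curve of any compact type, however, the solutions have dimension $\rho$, there are none if $\rho<0$, and the refined ones are limits.

Beyond compact type, Osserman gave a general definition \cite{Oss1}, proved a smoothing theorem for curves of pseudocompact type under the hypothesis of expected dimension, and verified that hypothesis in several families \cite{Oss2}. Limits of the canonical series are described in \cite{EM,AEG}. The linear algebra which links the limits in different multidegrees is studied in \cite{ESV,HZ,ENR}, and tropical counterparts are developed in \cite{AB,AG,JP}. For pencils, smoothability is governed by admissible covers \cite{HM,ABBR,LM}.

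Non-smoothable objects are known for special curves, and for notions which leave out part of the data; see \cite{EH,Car,He}. In particular, a metric graph with generic edge lengths may have divisors of unexpectedly large Baker--Norine rank \cite{Jen}. Such examples leave room for the hope that the right theory is obtained by leaving nothing out.

\begin{question}\label{ques}
Let $X$ be a general stable curve of a given topological type, and fix a general smoothing of $X$. Suppose that a limit linear series is required to record all the limits of the line bundle, a space of sections of each, and all the linear algebra relating these spaces. Is every limit linear series then a limit? Does the Brill--Noether theorem hold?
\end{question}

We show that both answers are negative in every rank $r\geq 2$.

\subsection{Lattices}
A negative answer has force only for a demanding definition. Let $\X$ be a regular smoothing, over $\C[[t]]$, of a nodal curve $X$ with components $X_v$. A linear series on the generic fiber is a vector space $U$ over $\C((t))$. It contains a lattice $\Lambda_v$ for each $v$, made of the sections which are regular along $X_v$. The limits of the series in the various multidegrees are the reductions of the lattices $\bigcap_v t^{h(v)}\Lambda_v$.

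We make all of this part of the definition. For us, a limit linear series consists of a line bundle on $X$, lattices $\Lambda_v$ in one vector space over $\C((t))$, and compatible embeddings of all these reductions in the spaces of sections of the twists; see Definition~\ref{def:lls}. Thus every necessary condition which comes from the linear algebra of a degeneration, such as the exactness of \cite{ESV}, is built in. Our examples are also \emph{refined} in the sense of Eisenbud and Harris, and they persist under base change, so they provide spaces of sections for the torsion-free stable limits of \cite{AE2,AE3} too. A refined series has a ramification divisor, supported in the smooth locus of $X$.

\subsection{Folded series}
By the dimension of a subset of a variety we mean that of its Zariski closure.

\begin{thm}\label{thm:A}
Let $Y$ be a stable curve of genus $g$. Assume that it has two smooth rational components, each containing exactly three nodes, which are joined in the dual graph by three internally disjoint paths. Take any smoothing of $Y$, and let $\X$ be obtained from it by a base change of degree five and minimal resolution.

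Then for every $r\geq 2$ there is $d\geq 2g-1$ such that the ramification divisors of the refined limit $\g^r_d$ on $\X$ form a set of dimension at least
\[
\rho(g,r,d)+\binom r2 .
\]
Those which are limits of ramification divisors of linear series on the geometric generic fiber form a set of dimension at most $\rho(g,r,d)$.
\end{thm}

A totally degenerate stable curve satisfies the hypothesis as soon as two distinct cycles of its dual graph share an edge. So the theorem covers all the zero-dimensional strata of the moduli space, except those given by cacti, with arbitrary singularity degrees.

The reason for the excess is simple. Three flags in $\C^{r+1}$ have $\binom r2$ moduli, the triple ratios of Fock and Goncharov \cite{FG}. We fold the theta graph formed by the three paths so that its two branch vertices receive the same lattice. For this, the flags at the nodes of the two components must have the same triple ratios. This ought to impose $\binom r2$ conditions. But it holds automatically if both components are embedded as rational normal curves.

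In Theorem~\ref{thm:A} the excess appears on a semistable model. The next theorem shows it on the stable curve itself.

\begin{thm}\label{thm:B}
For every $r\geq 2$ there are a topological type of stable curves, of some genus $g$, and an integer $d$ with $\rho(g,r,d)\leq-\binom r2$, such that a general regular smoothing of a general curve of this type carries a refined limit $\g^r_d$. For $r=2$ one can take $g=8$ and $d=7$.
\end{thm}

The geometric generic fiber of such a smoothing has no $\g^r_d$ at all; see Lemma~\ref{lem:general}.

\subsection{Split series}
One may try to rescue the theory in two ways. The first is to keep only \emph{split} series, those generated in all multidegrees by $r+1$ sections; for these the linear algebra is diagonal. The second is to ask that the series extend to an infinitesimal neighborhood of $X$ in $\X$. Neither works, and nor do both together.

\begin{thm}\label{thm:C}
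For every $r\geq5$ and every $N\geq0$ there are a topological type of stable curves, of some genus $g$, and an integer $d$ with $\rho(g,r,d)=-1$, with the following property. For a general regular smoothing $\X$ of a general curve of this type, the thickened curve $\X\otimes\C[t]/(t^{N+1})$ carries a split refined limit $\g^r_d$.
\end{thm}

The mechanism is different from the previous one. It is a form of the superabundance of tropical curves studied by Mikhalkin \cite{Mik} and Speyer \cite{Spe}, and comes from the linear relation among the six Hamiltonian cycles of the cube. What has to be arranged is that the series be nondegenerate on every component, and that no condition be imposed on the curve or on its smoothing.

These theorems do not describe the true limits, so Question~1.1 of \cite{AE2} remains open. They show that an answer must contain conditions of a new kind, already for nets and already for general curves. All our examples use rational components, and we make no claim about curves without them.

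\subsection{Organization}
Section~\ref{sec:lls} contains the definitions and a gluing criterion. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:foldI} and~\ref{sec:foldII}. In Section~\ref{sec:splitI} we study the deformations of split series, and prove a lemma already used in Section~\ref{sec:foldII}. Section~\ref{sec:splitII} is devoted to Theorem~\ref{thm:C}.

\section{Limit linear series associated to lattices}\label{sec:lls}

In this preliminary section we define limit linear series and explain how to build them one component at a time.

Put $R:=\C[[t]]$, $K:=\C((t))$, $R_N:=R/(t^{N+1})$ and $n:=r+1$. Vectors in $\Z^n$ are indexed by $0,\dots,r$. We write $\bfe_i$ for the standard basis, $|\sigma|$ for the sum of the entries of $\sigma$, and $\delta:=(0,1,\dots,r)$. The words \emph{increasing} and \emph{decreasing} are meant in the strict sense. Note that $\rho=nd-rg-nr$.

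\subsection{Smoothings and twists}\label{sub:smooth}
Let $X$ be a connected projective nodal curve of arithmetic genus $g$ whose dual graph $G=(V,E)$ has no loops or multiple edges. Let $X_v$ be the component attached to $v$, let $g_v$ be its genus, and let $X_v^\circ$ be the complement of the nodes in it. The node attached to an edge $e$ is $p_e$. An oriented edge from $u$ to $v$ is written $e=uv$, and its reverse is $\bar e$. For a function $h$ on $V$, put $dh(e):=h(v)-h(u)$ and $\Delta h(v):=\sum_{e=uv}dh(e)$.

A \emph{regular smoothing} of $X$ is a flat projective $R$-scheme $\X$ with regular total space and special fiber $X$. Put $\X_N:=\X\otimes R_N$. For each $e=uv$ we choose formal coordinates at $p_e$ with $x_ex_{\bar e}=t$, where $x_e$ restricts to a local parameter on $X_u$. The tensors $a_e:=dx_e\otimes dx_{\bar e}$ do not depend on this choice. Their collection $a$ ranges over a torsor under $(\C^*)^E$. For $X$ stable, it determines the normal derivative of the arc $\X$ along the boundary stratum of $X$.

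A statement holds for a \emph{general regular smoothing of a general curve} of a given type if it holds for all regular smoothings for which $(X,a)$ lies in some dense Zariski open set.

\begin{lemma}\label{lem:general}
If $\rho<0$, the geometric generic fiber of a general regular smoothing of a general stable curve of any given type has no $\g^r_d$.
\end{lemma}

\begin{proof}
By \cite{GH}, the closure of the locus of smooth curves with a $\g^r_d$ has dimension less than $3g-3$. So does its normal cone along the stratum. Hence a general normal vector to the stratum is not the derivative of an arc contained in this closure.
\end{proof}

For $h\in C^0(G,\Z)$ put $\OO(h):=\OO_\X(\sum h(v)X_v)$, and write $L(h)$ for $L\otimes\OO(h)$. Multiplication by a power of $t$ identifies
\begin{equation}\label{eq:twist}
\OO(h)|_{X_v}\cong\OO_{X_v}\Big(\sum_{e=vu}dh(e)\,p_e\Big).
\end{equation}
The line bundle $\OO(h)|_X$ depends only on $a$. Multiplying $a_e$ by $\theta$ multiplies its gluing along $e$ by $\theta^{\pm dh(e)}$, with a sign that depends only on conventions.

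\subsection{Limit linear series}

\begin{defi}\label{def:lls}
A \emph{limit $\g^r_d$ of order $N$} on $\X$ consists of a line bundle $L$ of degree $d$ on $\X_N$, lattices $\Lambda_v$ for $v\in V$ in a $K$-vector space $U$ of dimension $n$, and $R$-linear maps
\[
\phi_h\colon \Lambda^h:=\bigcap_{v\in V}t^{h(v)}\Lambda_v\longrightarrow H^0(\X_N,L(-h)),\qquad h\in C^0(G,\Z),
\]
such that:
\begin{enumerate}
\item for $h'\geq h$, the restriction of $\phi_h$ to $\Lambda^{h'}$ is $\phi_{h'}$ followed by the natural map $L(-h')\to L(-h)$;
\item the isomorphism $L(-h)\cong L(-h-1)$ given by $t$ takes $\phi_h(b)$ to $\phi_{h+1}(tb)$;
\item each induced map $\Lambda^h/t\Lambda^h\to H^0(X,L(-h))$ is injective.
\end{enumerate}
If the order is not mentioned, it is zero.
\end{defi}

A linear series $U\subseteq H^0(\X_K,L_K)$ gives such data for every $N$: extend $L_K$ to $\X$, and let $\Lambda_v$ consist of the sections regular at the generic point of $X_v$. In general, the images of the maps in (3) are $n$-dimensional spaces of sections, one for each twist, which are carried into each other by the natural maps. They therefore satisfy the rank conditions of \cite{Oss1}. For the use of lattice configurations in this subject, see \cite{HZ}.

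\subsection{Aspects and ramification divisors}
An \emph{aspect} on $X_v$ is a line bundle $L_v$, say of degree $d_v$, with an $n$-dimensional space $W_v$ of rational sections which are regular on $X_v^\circ$. For $e=vu$, the order at $p_e$ takes $n$ values on $W_v-\{0\}$ and defines a complete flag in $W_v$. We call these values the \emph{orders at $e$}, and list them in a vector $\sigma_e$. Aspects on the various components are \emph{compatible} if, for every $e$, the orders at $\bar e$ are the negatives of the orders at $e$. Put
\begin{equation}\label{eq:rhov}
\rho_v:=nd_v-rg_v-nr-\sum_{e=vu}\Big(|\sigma_e|-\binom n2\Big).
\end{equation}
For compatible aspects with $\sum d_v=d$, summing gives
\begin{equation}\label{eq:add}
\sum_{v\in V}\rho_v=\rho(g,r,d)+(n^2-1)\,b_1(G).
\end{equation}

A limit linear series has an aspect on each $X_v$. Indeed, take $h(v)=0$ and $h(u)\ll0$ for $u\neq v$. Then $\Lambda^h=\Lambda_v$, and by (1) the sections in (3) vanish on all other components. So $\Lambda_v/t\Lambda_v$ embeds in the space of rational sections of $L|_{X_v}$. The series is \emph{refined} if its aspects are compatible.

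The \emph{ramification divisor} of an aspect is the divisor of its Wronskian on $X_v^\circ$. That of a refined series is the sum over all $v$. By the Pl\"ucker formula it has degree $nd+nr(g-1)$, as for a smooth curve. Wronskians commute with reduction. So if the aspects of a refined series come from a linear series on the geometric generic fiber, its ramification divisor is the limit of the ramification divisor of that linear series.

\begin{lemma}\label{lem:wronski}
Only finitely many aspects on $X_v$ have given degree, orders and ramification divisor.
\end{lemma}

\begin{proof}
These data determine the divisor of the Wronskian on all of $X_v$, hence $L_v^{\otimes n}$, hence $L_v$ up to finitely many choices. Fix $L_v$, and a divisor $D$ bounding the poles. The Wronskian defines a linear projection of the Grassmannian of $H^0(L_v(D))$ in its Pl\"ucker embedding. It has no base points in characteristic zero, so it is finite.
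\end{proof}

From now on, the dimension of a set of aspects with fixed degree and orders means that of the set of their ramification divisors. By the lemma, it agrees with the usual dimension for algebraic families.

\subsection{Gluing}
Fix $U$. A \emph{frame} for an aspect $(L_v,W_v)$ is a lattice $\Lambda_v\subset U$ with an isomorphism $\phi_v\colon\Lambda_v/t\Lambda_v\to W_v$. Let $e=vu$. A basis $(w_i)$ of $W_v$ is \emph{normal at $e$, with orders $\sigma$}, if the $\sigma_i$ are distinct and
\[
w_i=x_e^{\sigma_i}+\text{higher order terms}
\]
in some local trivialization of $L_v$. A basis of $\Lambda_v$ is normal at $e$ if its image under $\phi_v$ is. Any basis with distinct orders becomes normal after its vectors are multiplied by suitable nonzero constants. We call this operation \emph{rescaling}.

An edge $e=uv$ is \emph{matched} if $\Lambda_u$ has a basis $(b_i)$, normal at $e$ with orders $\sigma$, such that $(t^{-\sigma_i}b_i)$ is a basis of $\Lambda_v$, normal at $\bar e$ with orders $-\sigma$. This is symmetric in $e$ and $\bar e$.

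\begin{prop}\label{prop:glue}
Framed aspects for which all edges are matched are the aspects of a refined limit $\g^r_d$, where $d=\sum d_v$.
\end{prop}

\begin{proof}
Glue the $L_v$ to a line bundle $L$, using at each node the two trivializations which occur in the matching. For $b\in\Lambda^h$, define the restriction of $\phi_h(b)$ to $X_v$ as $\phi_v(t^{-h(v)}b)$, by means of \eqref{eq:twist}. We check that these rational sections of $L(-h)$ are regular and agree at the node of $e=uv$.

The module $t^{h(u)}\Lambda_u\cap t^{h(v)}\Lambda_v$ is generated by the vectors $t^mb_i$ for which
\[
\alpha:=m-h(u)\geq0\quad\text{and}\quad\beta:=m+\sigma_i-h(v)\geq0,
\]
so it suffices to treat these. Use the local generator $x_e^{h(v)}x_{\bar e}^{h(u)}$ of $\OO(-h)$. On $X_u$ we obtain $0$ if $\alpha>0$, and $x_e^\beta+\cdots$ if $\alpha=0$. On $X_v$ we obtain $0$ if $\beta>0$, and $x_{\bar e}^{\alpha}+\cdots$ if $\beta=0$. Both are regular. Their common value at the node is $1$ if $\alpha=\beta=0$, and $0$ otherwise.

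Conditions (1) and (2) hold on each component by construction. If $b\notin t\Lambda^h$, then $t^{-h(v)}b\notin t\Lambda_v$ for some $v$, which gives (3).
\end{proof}

\begin{remark}
After a base change $t=\tau^m$ and resolution, a matched edge becomes a path with $m$ edges. Give its $j$-th vertex the lattice with basis $(\tau^{-j\sigma_i}b_i)$ and the aspect spanned by the monomials $x^{\sigma_i}$. All edges are again matched. So we obtain spaces of sections for all twists on all these models, and hence for the torsion-free sheaves on $X$ which are their direct images.
\end{remark}

The following lemma is how we will produce frames.

\begin{lemma}\label{lem:transport}
Let $v_0,\dots,v_l$ be a path, with edges $e_j=v_{j-1}v_j$. Suppose given compatible aspects at $v_0,\dots,v_{l-1}$, and let $\sigma^j$ be the increasing vector of orders at $e_j$. Assume that, for $0<j<l$, the flags at $\bar e_j$ and $e_{j+1}$ are opposite. Suppose given a frame at $v_0$, with a basis $(b_i)$ normal at $e_1$ with orders $\sigma^1$. Put $\tau:=\sum_j\sigma^j$.

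Then there are frames at $v_1,\dots,v_{l-1}$ for which $e_1,\dots,e_{l-1}$ are matched, and a rescaling $(b_i^*)$ of $(t^{-\tau_i}b_i)$, with the following property. The edge $e_l$ is matched for every framed aspect at $v_l$ for which $(b_i^*)$ is a basis of $\Lambda_{v_l}$, normal at $\bar e_l$ with orders $-\sigma^l$.
\end{lemma}

We say that $(b_i^*)$ is obtained by \emph{transporting} $(b_i)$ along the path. The case $l=1$ shows that frames can always be extended along a tree of compatible aspects.

\begin{proof}
For $l=1$ take $b_i^*:=t^{-\sigma^1_i}b_i$. Let $l>1$. As the two flags at $v_1$ are opposite, $W_{v_1}$ has a basis $(w_i)$ with orders $-\sigma^1$ at $\bar e_1$ and $\sigma^2$ at $e_2$. We may take it normal at $\bar e_1$. Let $\Lambda_{v_1}$ have basis $(t^{-\sigma_i^1}b_i)$, and send this basis to $(w_i)$. Then $e_1$ is matched, and a rescaling of this basis is normal at $e_2$. Conclude by induction.
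\end{proof}

\section{Folded series I: Excess dimension}\label{sec:foldI}

In this section we prove Theorem~\ref{thm:A}. By \eqref{eq:add}, each independent cycle of $G$ is expected to impose $n^2-1=2\binom n2+r$ conditions on the aspects. We will close up the two cycles of a theta graph with fewer conditions, and each remaining cycle with the expected number.

\subsection{Aspects of large degree}

\begin{lemma}\label{lem:supply}
Fix $v\in V$ and the orders at the edges leaving $v$. Let $d_v$ be sufficiently large.
\begin{enumerate}
\item The aspects whose flags are pairwise opposite form an irreducible algebraic family of dimension $\rho_v$.
\end{enumerate}
Assume now that $X_v$ is rational, with exactly two nodes $p_e$ and $p_{e'}$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The aspects whose two flags are equal form a family of dimension $\rho_v-\binom n2$.
\item Let $\gamma\in(\C^*)^n$. The aspects having a basis $(w_i)$ which is normal at $e$, such that $(\gamma_iw_i)$ is normal at $e'$, both with decreasing orders, form a family of dimension $\rho_v-\binom n2-r$.
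\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L_v$, and a complete flag in $\C^n$ for each node. Consider the linear maps from $\C^n$ to the space of rational sections of $L_v$ regular on $X_v^\circ$ whose orders on the members of these flags are at least the prescribed ones. As $d_v$ is large, the relevant jets at the nodes are independent. So these maps form a vector space of dimension $n(d_v+1-g_v)-\sum_e|\sigma_e|$, on which the leading coefficients are independent linear forms. If no leading coefficient vanishes, the map is injective, and its image is an aspect with the prescribed orders and flags.

Each flag has $\binom n2$ parameters and $L_v$ has $g_v$. Dividing by the free action of $\mathrm{GL}_n$ gives (1). Using the same flag at both nodes gives (2). In that case the $n$ ratios between the leading coefficients at the two nodes define an invariant of the aspect in $(\C^*)^n/\C^*$. By independence, each value is taken in codimension $r$. Prescribing this invariant is the condition in (3).
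\end{proof}

Part (3) is used to \emph{close up} a path at $v$. Suppose that two bases have been transported to $v$ from its two sides, that they generate the same lattice $\Lambda$, and that modulo $t\Lambda$ the second is the rescaling of the first by $\gamma$. Then any aspect as in (3), framed by sending the first basis to $(w_i)$, makes both edges at $v$ matched.

\subsection{Proof of Theorem~\ref{thm:A}}
Let $X$ be the special fiber of $\X$. Its graph $G$ is obtained from that of $Y$ by replacing each edge with a \emph{chain} of at least five edges. Let $A,A'$ be the two given vertices, and $\Theta$ the union of the three paths. Put $b:=b_1(G)$. Remove the interiors of $b-2$ chains outside $\Theta$ so that the remaining graph $G_0$ is connected. Then $G_0$ is $\Theta$ with trees attached. We choose framed aspects in three steps, and then count.

\smallskip
\emph{Step 1: the theta graph.} Let $l_j\geq5$ be the length of the $j$-th path, and $F_j$ its vertex at distance two from $A$. This vertex is rational and has valence two. Orient the path toward $F_j$ from both ends. Prescribe the orders $(l_j-3)\delta$ at the second edge from $A$, and $\delta$ at the other edges. On each side of $F_j$ the orders add up to $(l_j-2)\delta$.

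Identify $X_A$ and $X_{A'}$ with $\mathbf P^1$ so that the nodes on corresponding paths agree. This is possible because there are only three of them. Give both components the aspect $W:=H^0(\mathbf P^1,\OO(r))$ and the frame $W\otimes R$ in $U:=W\otimes K$. Note that $\rho_A=\rho_{A'}=0$.

Prescribe the orders $\delta$ at the edges of the trees, oriented away from $\Theta$, and at the edges which leave $G_0$. At every vertex of $G_0$ other than $A,A',F_1,F_2,F_3$, fix a large degree and choose any aspect as in Lemma~\ref{lem:supply}(1). These choices form an irreducible family $S$.

Choose a basis of $W$ adapted to the flag at the $j$-th node. It has a rescaling which is normal at the $j$-th edge of $A$, and another which is normal at the $j$-th edge of $A'$. Transport both to $F_j$. We obtain two bases which are rescalings of each other, so we can close up at $F_j$. For each point of $S$, the aspects allowed at $F_j$ have dimension $\rho_{F_j}-\binom n2-r$.

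\smallskip
\emph{Step 2: the trees.} Extend the frames to all of $G_0$ by Lemma~\ref{lem:transport}. This does not involve the aspects at the $F_j$.

\smallskip
\emph{Step 3: the other cycles.} Let $v_0,\dots,v_l$ be one of the removed chains; we allow $v_0=v_l$. Choose bases $(b_i)$ of $\Lambda_{v_0}$ and $(b'_i)$ of $\Lambda_{v_l}$, normal with orders $\delta$ at $v_0v_1$ and $v_lv_{l-1}$ respectively. Put
\[
U_i:=\langle b_i,\dots,b_r\rangle_K,\qquad U_i':=\langle b_i',\dots,b_r'\rangle_K .
\]
We are free to alter the $b_i$ by elements of $t\Lambda_{v_0}$, which is Zariski dense in $U$. So we may assume these two flags are opposite. Then $U$ has a basis $(\epsilon_i)$ with
\[
\epsilon_i\in b_i+U_{i+1},\qquad \epsilon_{r-i}\in\lambda_ib_i'+U'_{i+1},\qquad\lambda_i\in K^*.
\]
Let $m_i$ be the valuation of $\lambda_i$. Let $\Lambda$ and $\Lambda'$ be the lattices with bases $(t^{-Mi}b_i)$ and $(t^{-Mi}b'_i)$. If $M$ is large, then:
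\begin{itemize}
\item[(a)] $(t^{-Mi}\epsilon_i)$ is congruent to $(t^{-Mi}b_i)$ modulo $t\Lambda$;
\item[(b)] $(t^{-Mi-m_i}\epsilon_{r-i})$ is congruent to a rescaling of $(t^{-Mi}b_i')$ modulo $t\Lambda'$;
\item[(c)] the vector with entries $M(2i-r)+m_i$ is a sum of $l-4$ increasing vectors.
\end{itemize}
Prescribe the orders $(M-1)\delta$ at $v_1v_2$ and at $v_{l-1}v_{l-2}$. Prescribe the vectors of (c) at the edges from $v_2$ to $v_{l-2}$. At $v_2$ choose any aspect as in Lemma~\ref{lem:supply}(2). At the other interior vertices, except $v_{l-2}$, choose any aspects as in Lemma~\ref{lem:supply}(1).

Transport $(b_i)$ to $v_2$, and use the result to frame the aspect there, with lattice $\Lambda$. The two flags at $v_2$ are equal. Hence, by (a), a rescaling of the reversed basis $(t^{-M(r-i)}\epsilon_{r-i})$ is normal at $v_2v_3$, with increasing orders. By (c), transporting it to $v_{l-2}$ gives a rescaling of $(t^{-Mi-m_i}\epsilon_{r-i})$. Transporting $(b'_i)$ to $v_{l-2}$ gives a rescaling of $(t^{-Mi}b_i')$. By (b), we can close up at $v_{l-2}$.

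The aspects allowed in the interior of the chain thus have dimension at least
\[
\sum_{0<j<l}\rho_{v_j}-\binom n2-\Big(\binom n2+r\Big)=\sum_{0<j<l}\rho_{v_j}-(n^2-1).
\]

\smallskip
\emph{The count.} The orders and degrees used in Step~3 depend on the point of $S$. There are only countably many possibilities, so one of them occurs on a Zariski dense subset of $S$. We fix it, taking the degrees large enough that $d\geq2g-1$.

We use, as we just did in Step~3, the following consequence of Chevalley's theorem: if a subset of a product projects onto a set of dimension at least $\alpha$, with all fibers of dimension at least $\beta$, then it has dimension at least $\alpha+\beta$. By Proposition~\ref{prop:glue} and \eqref{eq:add}, we have constructed refined limit $\g^r_d$ whose ramification divisors have dimension at least
\[
\sum_{v\in V}\rho_v-3\Big(\binom n2+r\Big)-(b-2)(n^2-1)=\rho+\binom n2-r=\rho+\binom r2 .
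\]

On the other hand, $d\geq2g-1$, so the variety of $\g^r_d$ on the generic fiber has dimension at most $\rho$. The closure of the locus of their ramification divisors in the relative Hilbert scheme of $\X$ is flat over $R$. Its special fiber therefore has dimension at most $\rho$. \qed

\begin{remark}
The curve $X$ does not depend on $r$. Let $s$ be the dimension of its versal deformation. Over that base, the closure of the locus of ramification divisors of all $\g^r_d$ on smooth fibers has dimension at most $\rho+s$. So, once $\binom r2>s$, some of the divisors constructed above are not limits along any smoothing of $X$.
\end{remark}

\section{Folded series II: Negative Brill--Noether numbers}\label{sec:foldII}

We now prove Theorem~\ref{thm:B}. We use up the parameters of the simplest folded series by attaching tails at its ramification points, a device familiar from the Eisenbud--Harris theory. The tails are provided by the following lemma, whose proof is given in Subsection~\ref{sub:bridge}.

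\begin{lemma}\label{lem:bridge}
Let $\alpha\in\Z^n$ be decreasing and $\beta\in\Z^n$ increasing. There is $h\geq1$ such that a general two-pointed curve $(C,p,q)$ of genus $h$ has effective divisors $Z_0,\dots,Z_r$, supported away from $p$ and $q$, with the following properties:
\begin{enumerate}
\item the divisors $Z_i+\alpha_ip+\beta_iq$ are all linearly equivalent;
\item $\sum_i\deg Z_i=rh$;
\item the sum of the subspaces $H^0(\omega_C(-Z_i))$ of $H^0(\omega_C)$ is direct.
\end{enumerate}
\end{lemma}

Take $\beta=\delta$. The sections with the divisors in (1) span an aspect on $C$, viewed as a tail with node $p$, whose orders are $\alpha$. Its degree $d_C$ satisfies $nd_C=rh+|\alpha|+\binom n2$, so the number \eqref{eq:rhov} is zero. Thus \emph{any orders occur on a general tail of suitable genus, with $\rho_v=0$}.

\subsection{Proof of Theorem~\ref{thm:B}}
Put $k:=\binom r2$. On a projective line with coordinate $z$, consider the spaces of functions
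\begin{equation}\label{eq:W}
W_\beta:=\Big\langle\,1,\ \ z^i+z^{-i}+\sum_{0<l<i}\beta_{il}z^l\quad(1\leq i\leq r)\Big\rangle,\qquad\beta\in\C^k.
\end{equation}
They are pairwise distinct and have orders $-\delta$ at $0$ and $\infty$. By Lemma~\ref{lem:wronski}, their ramification divisors on $\C^*$ form a family of dimension $k$. After ordering the points of these divisors, some $k$ of the coordinates are algebraically independent. Hence, for general $z_1,\dots,z_k\in\C^*$, some $W_\beta$ is ramified at all of them. By constructibility, we may assume that its orders $\sigma^1,\dots,\sigma^k$ at these points do not depend on the points. We have $|\sigma^l|>\binom n2$.

Let $X$ have five rational components $A,A',F_1,F_2,F_3$, where each $F_j$ meets $A$ once and $A'$ once. Attach to each $F_j$ general tails admitting aspects with orders $-\sigma^1,\dots,-\sigma^k$ and with $\rho_v=0$. This curve is stable. Let $\X$ be a regular smoothing.

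As in Step~1 above, identify $A$ with $A'$, and give both the aspect $H^0(\OO(r))$ and the same frame. Fix $j$. Let $\xi$ be an affine coordinate on $A=A'$ vanishing at the $j$-th node. Choose the formal coordinates at the two corresponding nodes of $X$ to restrict to $\xi$ on $A$ and on $A'$. Then the basis $b_i:=\xi^i$ is normal at both.

Let $y,y'$ be the complementary parameters on $F_j$. Let $\zeta$ be the function of degree one on $F_j$ with principal part $1/y$ at the first node and a zero at the second. Define $\zeta'$ symmetrically. Then $\zeta=\mu z$ and $\zeta'=\mu z^{-1}$, for a constant $\mu$ and a coordinate $z$ determined up to sign. Give $F_j$ the lattice with basis $(t^{-i}b_i)$, and send $t^{-i}b_i$ to $\mu^i$ times the $i$-th generator in \eqref{eq:W}, counting from zero. Both edges are then matched, whatever the value of $\beta$.

Changing the parameter $a_e$ at one of the two nodes rescales $z$. So, for general $(X,a)$, the tails meet $F_j$ at general values of $z$, and we can choose $\beta$ so that $W_\beta$ has orders $\sigma^1,\dots,\sigma^k$ there. We do this independently for $j=1,2,3$, and extend the frames to the tails by Lemma~\ref{lem:transport}. Proposition~\ref{prop:glue} yields a refined limit $\g^r_d$. We have $\rho_{F_j}\leq nr-k$, and all other $\rho_v$ vanish. By \eqref{eq:add},
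\[
\rho\leq3(nr-k)-2(n^2-1)=-k.
\]

It remains to make the case $r=2$ explicit. Put $u:=z+z^{-1}$, $w:=z-z^{-1}$ and $D:=z\,d/dz$, so that $Du=w$ and $Dw=u$. Then $W_\beta=\langle1,u,u^2+\beta z\rangle$, and its Wronskian with respect to $D$ is
\[
w(2w^2+2u^2+\beta z)-u(2uw+\beta z)=2(w^3-\beta).
\]
If $z_1^4\neq1$ and $\beta=w(z_1)^3$, this has a simple zero at $z_1$, so the orders there are $(0,1,3)$. As a tail we may take any curve $C$ of genus $2$, attached at a point $p$ which is not a Weierstrass point. Indeed, $H^0(\omega_C(2p))$, viewed as a space of rational sections of $\omega_C(-p)$, has orders $(0,-1,-3)$ at $p$. We get $g=2+3\cdot2=8$ and $d=2\cdot2+3=7$, so $\rho=-1$. \qed

\section{Split series I: Deformations}\label{sec:splitI}

In this section we express split series in terms of divisors, and compute the obstruction to extending them by one order.

\subsection{Split series}
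Call a vector of $\Z^n$ \emph{regular} if its entries are distinct. For $\bff=(f_0,\dots,f_r)\colon V\to\Z^n$, the vectors $d\bff(e)$ are the \emph{slopes} of $\bff$. By a \emph{divisor on $\X_N$} we mean a relative effective Cartier divisor supported in the smooth locus.

\begin{prop}\label{prop:split}
Let $\bff$ have regular slopes. Let $L$ be a line bundle of degree $d$ and $Z_0,\dots,Z_r$ divisors on $\X_N$ such that
\begin{equation}\label{eq:split}
\OO(Z_i)(f_i)\cong L\qquad\text{for all }i.
\end{equation}
These data define a refined limit $\g^r_d$ of order $N$.
\end{prop}

We call the series obtained in this way \emph{split}.

\begin{proof}
Let $s_i$ be a section of $L(-f_i)$ with divisor $Z_i$. Let $(b_i)$ be a basis of $U$, and let $\Lambda_v$ have basis $(t^{-f_i(v)}b_i)$. Then $\Lambda^h$ has basis $(t^{m_i}b_i)$, where $m_i:=\max(h-f_i)$. Send $t^{m_i}b_i$ to the image of $s_i$ under $L(-f_i)\cong L(-f_i-m_i)\to L(-h)$. Conditions (1) and (2) of Definition~\ref{def:lls} are clear.

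The image of $s_i$ is nonzero on $X_v$ exactly when $h-f_i$ attains its maximum at $v$. In that case, as a rational section of $L|_{X_v}$, it has order $df_i(e)$ at each $e=vu$. These orders are distinct for different $i$. So the images which are nonzero on a given component are independent there, and each image is nonzero on some component. This proves (3), and shows that the series is refined.
\end{proof}

\subsection{The obstruction}
More generally, let $T_0,\dots,T_r$ be line bundles on $\X$. A \emph{solution of order $k$} is a line bundle $L$ with divisors $Z_i$ on $\X_k$ such that $T_i(Z_i)\cong L$ for all $i$. To its restriction to $X$ we attach the space
\[
\Omega:=\Big\{(\omega_i)\in\bigoplus_iH^0\big(X,\omega_X(-Z_i)\big)\ \Big|\ \sum_i\omega_i=0\Big\}.
\]
Let $k\geq1$. As $X$ is reduced and connected, there is an exact sequence
\[
0\longrightarrow H^1(X,\OO_X)\longrightarrow\Pic(\X_k)\longrightarrow\Pic(\X_{k-1})\longrightarrow0 .
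\]
Given a solution of order $k-1$, lift $L$ and the $Z_i$ arbitrarily to $\X_k$. Then $T_i(Z_i)\otimes L^{-1}$ is a class $\varepsilon_i\in H^1(X,\OO_X)$. By Serre duality, the tuple $(\varepsilon_i)$ defines a linear form $o$ on $\Omega$.

\begin{lemma}\label{lem:obs}
As the lifts vary, $(\varepsilon_i)$ runs through all the tuples which define the form $o$. In particular, the solution extends to order $k$ if and only if $o=0$.
\end{lemma}

\begin{proof}
Changing the lift of $L$ adds an arbitrary common class to all the $\varepsilon_i$. The lifts of $Z_i$ form a torsor under $H^0(\OO_{Z_i}(Z_i))$, which acts on $\varepsilon_i$ through the coboundary map. The image of this map is the annihilator of $H^0(\omega_X(-Z_i))$. These changes together span the annihilator of $\Omega$.
\end{proof}

If $\Omega=0$, a solution of order zero extends to all orders, and hence to $\X$ by Grothendieck's existence theorem. So a split series with $\Omega=0$ is a true limit.

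\subsection{Proof of Lemma~\ref{lem:bridge}}\label{sub:bridge}
We use the standard degeneration to a chain of elliptic curves, which goes back to Welters \cite{Wel}. Put $\mathbf 1:=(1,\dots,1)$. There are increasing vectors $\sigma^0,\dots,\sigma^h$, with $h\geq1$, such that
\[
\sigma^0=-\alpha,\qquad\sigma^h\in\beta+\Z\mathbf 1,\qquad\sigma^j=\sigma^{j-1}+\bfe_{k_j}-\mathbf 1
\]
for some indices $k_j$. Indeed, for $M$ large one passes from $-\alpha$ to $\beta+M\mathbf 1$ by unit steps, first raising the last entry as far as needed, then the previous one, and so on. Adding a multiple of $\mathbf 1$ to $\beta$ does not affect the statement, so assume $\sigma^h=\beta$.

Let $C_0$ be a chain of elliptic curves $(E_j,p_j,q_j)$, $1\leq j\leq h$, with $q_j$ glued to $p_{j+1}$ and with no $q_j-p_j$ torsion. For $i\neq k_j$, define $z_{ij}\in E_j$ by
\[
z_{ij}\sim q_j+(\sigma^{j-1}_{k_j}-\sigma^{j-1}_i)(q_j-p_j).
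\]
We have $z_{ij}\neq q_j$ because $\sigma^{j-1}$ is regular, and $z_{ij}\neq p_j$ because $\sigma^j$ is regular. Put $Z_i:=\sum_{j:\,k_j\neq i}z_{ij}$. Then $\sum\deg Z_i=rh$, and the class of $Z_i|_{E_j}-\sigma_i^{j-1}p_j+\sigma_i^jq_j$ does not depend on $i$. Moreover,
\[
H^0(\omega_{C_0}(-Z_i))=\bigoplus_{j:\,k_j=i}H^0(\omega_{E_j}),
\]
so $\Omega=0$.

Take a regular smoothing of $C_0$, with sections $p$ and $q$ through $p_1$ and $q_h$. Let $\bff$ have slope $\sigma^j$ from $E_j$ to $E_{j+1}$, and put $T_i:=\OO(\alpha_ip+\beta_iq)(f_i)$. As $C_0$ is of compact type, the $Z_i$ form a solution of order zero. It extends to the smoothing, and the generic fiber satisfies (1)--(3).

Finally, for a smooth curve $C$, consider the map $\prod_i\Sym^{\deg Z_i}C\to\Pic(C)^r$ given by the classes $Z_i-Z_0$. Source and target have dimension $rh$, and (3) says that the map is \'etale at the given point. So the divisors follow any small deformation of $(C,p,q)$, and they exist on a general two-pointed curve. \qed

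\section{Split series II: Thickenings of arbitrary order}\label{sec:splitII}

This section is devoted to the proof of Theorem~\ref{thm:C}. Fix $r\geq5$ and $N\geq0$. We construct a curve on which \eqref{eq:split} has one more equation than unknowns, and show that one of the equations holds identically modulo $t^{N+1}$.

\subsection{The cube}
Let $Q$ be the graph of the cube, so $b_1(Q)=5$. We call its vertices \emph{corners}. Let $\Phi_j^+,\Phi_j^-$, for $j\in\Z/3$, be the pairs of opposite faces, oriented as parts of a sphere. Let $c_0,\dots,c_5\in H_1(Q,\Z)$ be the six cycles
\[
c_j^\pm:=\partial(\Phi_j^++\Phi_j^-+\Phi_{j+1}^\pm).
\]
Each of them bounds a strip of three faces and passes once through every corner. Put $c_i:=0$ for $i>5$. For an oriented edge $P$ of $Q$, let $\bfc(P)\in\Z^n$ be the vector of the coefficients of $P$ in the $c_i$. Let $S_P\subset\Z^n$ be its orthogonal. For a corner $v$, let $S_v$ be the intersection of the three $S_P$ with $v\in P$.

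\begin{lemma}\label{lem:cube}
The only linear relation among $c_0,\dots,c_5$, up to a scalar, is $\sum c_i=0$. Each $S_v$ contains regular vectors.
\end{lemma}

\begin{proof}
We have $\sum\lambda_j^\pm c_j^\pm=0$ if and only if the coefficient $\lambda_j^++\lambda_j^-+\lambda_{j-1}^\pm$ of $\Phi_j^\pm$ is the same for all six faces. This means that $\lambda_j^+=\lambda_j^-=:\lambda_j$ and that $2\lambda_j+\lambda_{j-1}$ is constant. Equivalently, all the $\lambda_j^\pm$ are equal.

The edge between $\Phi_j^\epsilon$ and $\Phi_{j+1}^\eta$ is omitted by exactly two of the cycles, $c_j^\eta$ and $c_{j+2}^{-\epsilon}$. So each of the three pairs of edges leaving $v$ is used by exactly two cycles. Consider a combination $\sum_Px_P\bfc(P)$ over these edges. If $c_i$ uses $P$ and $P'$, its $i$-th entry is $\pm(x_P-x_{P'})$. A nonzero combination therefore has at least four nonzero entries, and is not of the form $\bfe_i-\bfe_j$. So $S_v$ lies in none of the hyperplanes $\sigma_i=\sigma_j$.
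\end{proof}

For $i\leq5$, let $Q_i$ be the set of the four edges omitted by $c_i$. For $i>5$, let $Q_i$ be the complement of a spanning tree. Then the cycles avoiding $Q_i$ are the multiples of $c_i$, and
\begin{equation}\label{eq:Qi}
\sum_i|Q_i|=24+5(r-5)=5r-1.
\end{equation}

\subsection{The curve}
We now construct the graph $G$, the function $\bff\colon V\to\Z^n$, and the vectors $\bfz(v)=(\deg Z_i|_{X_v})_i$. All components are rational, except those we call \emph{bridges}. At every rational vertex we will have
\begin{equation}\label{eq:bal}
\Delta\bff(v)=\bfz(v).
\end{equation}
Unless stated otherwise, $\bfz(v)=0$.

\smallskip
\emph{The core.} Let $H$ be obtained from $Q$ by replacing each edge $P$ with a path of length $2N+2r+4$, again called $P$. At its midpoint $m_P$ put $\bfz(m_P):=\sum_{i:\,P\in Q_i}\bfe_i$, which lies in $S_P$. Consider the lattice of functions $\bff\colon V(H)\to\Z^n$ such that:
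\begin{itemize}
\item $\bff$ vanishes at each corner, and its values at the three neighbors of a corner add up to zero;
\item $\bff$ takes values in $S_P$ on $P$, and in $S_v$ within distance $N+1$ of a corner $v$.
\end{itemize}
For a vertex $x$ of $H$ with two neighbors $x',x''$, put
\[
\sigma_x:=2\bff(x)-\bff(x')-\bff(x'')-\bfz(x).
\]
We choose $\bff$ so that all its slopes and all the $\sigma_x$ are regular, and so that
\begin{equation}\label{eq:span}
\text{the slopes along each path }P\text{ span }S_P\otimes\mathbb Q .
\end{equation}
These are finitely many Zariski open conditions, and each can be satisfied. For regularity, add to one value of $\bff$ a large regular vector given by Lemma~\ref{lem:cube}; next to a corner, compensate on another path. For \eqref{eq:span}, note that the values at the $2r+1$ middle vertices of $P$ are arbitrary in $S_P$.

\smallskip
\emph{The trees.} To each vertex $x$ of valence two in $H$, attach a rooted tree in which $x$ has one child, the vertices of depth $1,\dots,N$ have two children, and those of depth $N+1$ are leaves. Orient it away from $x$. Give its first edge the slope $\sigma_x$, and let an edge of slope $\sigma$ be followed by edges of slopes $2\sigma$ and $-\sigma$. Let $m$ be the total number of leaves.

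\smallskip
\emph{The outer part.} Add two rational vertices $w^\pm$, with $\bfz(w^\pm):=(0,m-1,\dots,m-1)$. For each leaf $y$, add two bridges $y^\pm$ and the edges of the path
\[
w^-\to y^-\to y\to y^+\to w^+.
\]
If the tree reaches $y$ with slope $\sigma$, give $y^-y$ the slope $M\delta$ and $yy^+$ the slope $\sigma+M\delta$. Put $\bff(w^\pm):=\pm3M\delta$. Finally, add two bridges $u^\pm$ with edges $u^-\to w^-$ and $w^+\to u^+$, whose slopes are determined by \eqref{eq:bal}. For $M$ large, all the slopes along the arrows are increasing. Now \eqref{eq:bal} holds at every rational vertex, and all slopes are regular.

To a bridge with incoming slope $\sigma$ and outgoing slope $\sigma'$, apply Lemma~\ref{lem:bridge} with $\alpha=-\sigma$ and $\beta=\sigma'$. This determines its genus and the divisors $Z_i$ on it. For $u^-$, take $\alpha_i=r-i$, let $p$ be a general smooth point, and add $(r-i)p$ to $Z_i$. For $u^+$, take $\beta_i=i$, let $q$ be a general smooth point, and add $iq$ to $Z_i$.

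\smallskip
Every rational vertex has valence at least three, so we have defined a topological type of stable curves. Let $X$ be general of this type. By \eqref{eq:twist}, \eqref{eq:bal} and Lemma~\ref{lem:bridge}(1), the bundles $\OO(Z_i)(f_i)$ are isomorphic on each component, wherever the points of the $Z_i$ are placed on the rational components.

Let $d$ be their common degree, and $g'$ the sum of the genera of the bridges. Then $g=g'+5+2(m-1)$. By \eqref{eq:Qi} and Lemma~\ref{lem:bridge}(2),
\[
nd=\sum_i\deg Z_i=rg'+nr+(5r-1)+2r(m-1)=rg+nr-1.
\]
Thus $\rho=-1$. By Proposition~\ref{prop:split}, it remains to solve \eqref{eq:split} on $\X_N$. This is done in the three claims below.

\subsection{The redundant equation}
A cochain $\lambda\in C^1(G,R_k^*)$ defines a line bundle $F_\lambda$ on $\X_k$ with constant transition functions. It is trivialized over each open set $X_v^\circ$, and near the node of $e=uv$ a section is a function $\varphi$, read as $\varphi$ over $X_u^\circ$ and as $\lambda(e)\varphi$ over $X_v^\circ$. We extend $\lambda$ multiplicatively to $1$-chains.

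\begin{claim}\label{cl:key}
Let $0\leq k\leq N$. Let $Z_0,\dots,Z_r$ be divisors on $\X_k$ with the degrees $\bfz$, and suppose that $\OO(Z_i)(f_i)\cong L\otimes F_{\lambda_i}$ for all $i$. Then $\prod_i\lambda_i(c_i)=1$.
\end{claim}

\begin{proof}
Fix an oriented path $P$. The vertices within distance $N+1$ of $P$ span a tree. They lie on $P$, or on another path within distance $N+1$ of an end $v$ of $P$, or on a tree attached to $P$ or to a vertex within distance $N$ of $v$. On the tree attached to $x$, the values of $\bff$ lie in $\bff(x)+\Z\sigma_x$. It follows from the construction that $\bff$ takes values in $S_P$ at all these vertices. Moreover, if $c_i(P)\neq0$, then $Z_i$ does not meet the corresponding components.

Let $Y_j$ be the union of the components within distance $j$ of $P$. Let $Y_j^\circ$ be the complement in $X$ of all the other components. It is open and contains $Y_{j-1}$.

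Let $s_i$ be a section of $L(-f_i)\otimes F_{\lambda_i}$ with divisor $Z_i$. We have $\sum_ic_i(P)=0$, and $\sum_ic_i(P)f_i$ vanishes within distance $N+1$ of $P$. Hence
\[
\psi_P:=\bigotimes_is_i^{\otimes c_i(P)}
\]
is a nowhere vanishing section of $\bigotimes_iF_{\lambda_i}^{\otimes c_i(P)}$ over the open subset $Y_{N+1}^\circ$ of $\X_k$. As the corresponding graph is a tree, this bundle has there a trivialization which is constant over each $X_v^\circ$. Use it to view $\psi_P$ as a function.

A function on an open subset of $\X_k$ containing $Y_k$ restricts on $Y_0^\circ$ to a constant in $R_k$. Indeed, it is constant on the connected reduced projective curve $Y_k$. This settles the case $k=0$. If $k>0$, then on $Y_k^\circ$ it is a constant plus $t$ times a function on $\X_{k-1}$, and we conclude by induction.

Therefore, at each end $v$ of $P$, the section $\psi_P$ is a constant $\psi_P(v)\in R_k^*$ in the given trivialization over $X_v^\circ$. If $P$ goes from $v$ to $v'$, then
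\begin{equation}\label{eq:hol}
\psi_P(v')/\psi_P(v)=\prod_i\lambda_i(P)^{c_i(P)}.
\end{equation}
We have $\psi_{\bar P}=\psi_P^{-1}$. As the $c_i$ are cycles, the product of the $\psi_P(v)$ over the three paths leaving a corner $v$ is $1$. Now multiply the identities \eqref{eq:hol} over the twelve paths. The left side gives $1$ and the right side gives $\prod_i\lambda_i(c_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{claim}\label{cl:zero}
For general $(X,a)$, the points of the $Z_i$ on the rational components can be chosen so that \eqref{eq:split} holds on $X$.
\end{claim}

\begin{proof}
The pairs $(X,a)$ in question form a constructible set. So we may fix a general $X$, and prove the statement for general $a$ in the torsor $\mathcal A$ of Subsection~\ref{sub:smooth}.

We first work on the subcurve $X_H$ with dual graph $H$. On $X_{m_P}$ take the coordinate for which the nodes on $P$ are $0$ and $\infty$, and the third node is $1$. For $P\in Q_i$, let $z_{i,P}\in\C^*$ be the point of $Z_i$ on this component. For now we allow the value $1$, which is a smooth point of $X_H$. Put $J:=\Pic^0(X_H)=H^1(Q,\C^*)$. The bundles $\OO(Z_i)(f_i)$ define a map
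\[
\Psi\colon\mathcal A\times(\C^*)^{5r-1}\longrightarrow J^n/J,
\]
where $J$ is embedded diagonally. Multiplying $z_{i,P}$ by $\theta$ multiplies the gluing of the $i$-th bundle along $P$ by $\theta^{\pm1}$. So $\Psi$ is a homomorphism of tori, up to a translation.

The characters of $J^n/J$ are the $n$-tuples of integral cycles with sum zero. Those trivial on the image of $(\C^*)^{5r-1}$ have their $i$-th entry in $\Z c_i$. By Lemma~\ref{lem:cube}, they are the multiples of $(c_i)$. So $(\C^*)^{5r-1}$ maps onto the kernel of the character $(c_i)$, and it does so with finite fibers, since that kernel has dimension $5r-1$. By Claim~\ref{cl:key} with $k=0$, and by continuity, $\Psi$ takes its values in the same kernel. Hence $\Psi^{-1}(1)\to\mathcal A$ is finite and surjective.

Let $P\in Q_i$. Then $\bfe_i\in S_P$. By \eqref{eq:span}, a nonzero multiple of $\bfe_i$ is an integral combination of the slopes along $P$. This gives a one-parameter subgroup, acting on $z_{i,P}$ and on the $a_e$ for $e$ in $P$, which preserves $\Psi^{-1}(1)$ and moves $z_{i,P}$. So the locus $z_{i,P}=1$ is nowhere dense in $\Psi^{-1}(1)$. For general $a$ we thus find smooth points $z_{i,P}$ of $X$ for which the $n$ bundles are isomorphic on $X_H$.

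Put $L:=\OO(Z_0)(f_0)$, and fix $i\geq1$. All cycles of $G-\{w^+,w^-\}$ lie in $H$. So $\OO(Z_i)(f_i)$ can be made isomorphic to $L$ by changing its gluing at the nodes between $w^\pm$ and the bridges $y^\pm$. On $X_{w^+}$, put the node leading to $u^+$ at infinity, and let $p_1,\dots,p_m\in\C$ be the others. The divisor $Z_i$ on this component is given by a polynomial $\pi$ of degree exactly $m-1$, and it enters the gluing at $p_j$ through the value $\pi(p_j)$. So we need $\pi$ to take prescribed values $\gamma_j\in\C^*$. Lagrange interpolation provides it as long as
\[
\sum_j\frac{\gamma_j}{\prod_{l\neq j}(p_j-p_l)}\neq0 .
\]
As the slopes are regular, multiplying the parameter $a_e$ at $p_j$ by $\theta$ multiplies $\gamma_j$ by a nonzero power of $\theta$. It affects neither the other values nor the construction on $X_H$. So the inequality holds for general $a$. The same argument applies to $w^-$.
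\end{proof}

The residues of a section of $\omega_X$ at the nodes form an element of $H_1(G,\C)$.

\begin{claim}\label{cl:Omega}
For the solution of Claim~\ref{cl:zero}, the residues of any $(\omega_i)\in\Omega$ are $(\theta c_i)$ for some $\theta\in\C$. If $\theta=0$, then all the $\omega_i$ vanish.
\end{claim}

\begin{proof}
Let $i\geq1$. Residues vanish at separating nodes. So, on $X_{w^\pm}$, the form $\omega_i$ has at most $m$ poles, all simple, and at least $m-1$ zeros. Hence it vanishes there, and its residues form a cycle in $H$. The residues of $\omega_0=-\sum_{i\geq1}\omega_i$ then form a cycle in $H$ too.

It follows that, for every $i$, the restriction of $\omega_i$ to $X_{m_P}$ is a multiple of $dz/z$. This form has no zeros, so the multiple is zero when $P\in Q_i$. The residues of $\omega_i$ are therefore a multiple of $c_i$, and the first statement follows from Lemma~\ref{lem:cube}. If $\theta=0$, the $\omega_i$ are holomorphic on every component. They vanish on the rational ones, and on the bridges by Lemma~\ref{lem:bridge}(3).
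\end{proof}

We can now finish the proof. Let $1\leq k\leq N$, and suppose the solution of Claim~\ref{cl:zero} has been extended to order $k-1$. Let $o$ be the obstruction of Lemma~\ref{lem:obs}, with $T_i=\OO(f_i)$. Fix an oriented edge $e$ of $H$ with coefficient $1$ in $c_0$. For $\eta\in\C$, let $\lambda$ be the cochain with value $1+\eta t^k$ on $e$ and $1$ on the other edges. The class of $F_\lambda$ lies in $H^1(X,\OO_X)$, and its pairing with a section of $\omega_X$ is $\pm\eta$ times the residue at $p_e$.

By Claim~\ref{cl:Omega}, every linear form on $\Omega$ is a multiple of the residue of $\omega_0$ at $p_e$. So, by Lemma~\ref{lem:obs}, there are $\eta$ and lifts to $\X_k$ such that
\[
\OO(Z_0)(f_0)\cong L\otimes F_\lambda,\qquad\OO(Z_i)(f_i)\cong L\quad\text{for }i\geq1 .
\]
Claim~\ref{cl:key} now gives $1+\eta t^k=1$ in $R_k$. Thus $\eta=0$, and we have a solution of order $k$. By induction we reach order $N$, and Theorem~\ref{thm:C} follows from Proposition~\ref{prop:split}. \qed

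\end{document}
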